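# Solitons and Critical States Sharing the Cantor Spectrum of the Fibonacci Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stationary states of the repulsive nonlinear Schrödinger equation on the Fibonacci lattice. At every strength of the nonlinearity, we prove that the limiting energies of delocalized states are exactly the points of the linear Cantor spectrum. We also prove that square-summable solitons exist at every energy above the bottom of the spectrum, including the energies on the Cantor set. These embedded solitons cannot decay faster than a power. At all but countably many points of the Cantor set they occur for arbitrarily small values of the coupling, and we identify the exceptional points. The results hold for every nonzero strength of the potential.

## 1. Introduction

A Bose–Einstein condensate in a quasiperiodic optical lattice brings together two effects. The Fibonacci potential produces a Cantor spectrum $\Sigma$ of zero measure, with states that are neither extended nor localized [2, 3, 4]. The interaction adds a cubic term, which produces solitons [5].

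Takahashi, Katsura, Kohmoto and Koma [1] studied the competition between the two. They proved that a region of the energy–coupling plane is free of bulk states, and that the energy of a state whose maximal density tends to zero must approach the linear spectrum. Their main conclusion, that the spectrum of critical states is unaffected by the nonlinearity, needs the converse statement as well. For that they relied on numerical evidence. They also left open whether a soliton can have its energy on the Cantor set.

The rigorous existence theory known to us concerns gaps and their edges. Pankov constructed gap solitons for periodic lattices [6] and for almost periodic continuum equations in one dimension [7]. Bartsch and Ding [8] treated a gap edge of a periodic continuum equation. Inside the bands of a periodic lattice there is no solution with $\sum |n|u_n^2<\infty$ [6]. Localized modes of quasiperiodic lattices have been computed in [9, 10], and a coding of stationary states is studied in [11]. We know of no construction of solitons at the energies of a singular continuous spectrum.

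In this paper we settle both questions of [1]. First, for every coupling $g$, each point of $\Sigma$ is the limiting energy of delocalized states (Theorem 1). Second, a square-summable soliton of energy $E$ exists if and only if $E>\min\Sigma$ (Theorem 2). Third, such solitons exist for arbitrarily small $g$ if and only if $\Sigma$ accumulates at $E$ from below (Theorem 3).

The solitons arise because the pair $AB$ and the pair $BA$ both occur within arbitrarily long identical surroundings. Exchanging them acts on solutions by a linear hyperbolic map, even in the nonlinear equation. For the linear equation this commutator underlies the trace-map invariant [2]. We use it to build barriers on all length scales, and then minimize between the barriers. The use of barriers and of monotonicity is modelled on the theory of twist maps [12, 13, 14]. Minimizing over potentials goes back to Keller [15], and Morse index bounds at minimax levels are standard [16].

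We use the word "critical" in the spectral sense of Sec. 5 of [1]. We do not compute multifractal spectra, and we do not discuss dynamical stability.

Section 2 fixes the model. Section 3 gives two linear estimates, and Sec. 4 constructs the barriers. The three theorems are proved in Sec. 5 and assembled into a phase diagram in Sec. 6. Section 7 concludes. Appendix A treats the tails of embedded solitons.

## 2. Preliminary

The Fibonacci words are $S_0=B$, $S_1=A$ and $S_{k+1}=S_kS_{k-1}$. A word is *legal* if it occurs in some $S_k$. Fix real numbers $V_A\ne V_B$ and put $\lambda=V_A-V_B$. A *Fibonacci potential* is a sequence of these values whose finite segments spell legal words. We always regard it as extended to all of $\mathbb Z$.

The equation of [1] is
$$t(\psi_{n+1}+\psi_{n-1})+V_n\psi_n+g|\psi_n|^2\psi_n=E\psi_n,\qquad \sum_n|\psi_n|^2=1, \tag{1}$$
with $t,g\neq0$. By rescaling, changing the overall sign, and using $\psi_n\to(-1)^n\psi_n$, we may take $t=-1$ and $g>0$. (On an odd ring this may flip the sign of the closing bond, which plays no role below.)

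Let $H$ be the linear part of (1). Its spectrum $\Sigma$ on $\ell^2(\mathbb Z)$ is the same for all Fibonacci potentials. For real $\psi$, the function $u=\sqrt g\,\psi$ solves
$$Hu+u^3=Eu,\qquad g=\|u\|^2. \tag{2}$$

Following [1], a sequence of solutions on growing chains is *localized* if $\max_n|\psi_n|^2$ stays away from zero. It is *delocalized* if this maximum tends to zero. The delocalized states are called critical in [1] because their energies are confined to a null set.

The set of legal words is invariant under reversal. We use three more facts.

* **(R)** There is an integer $R$ such that every legal word of length $R\ell$ contains all legal words of length at most $\ell$ [17].
* **(F)** For every $L$ there are words $X,Y$ of length $L$ such that $XABY$ and $XBAY$ are both legal.
* **(P)** There are $C,\gamma>0$ such that, for $E\in\Sigma$, the transfer matrix across any legal word of length $\ell$ has norm at most $C\ell^\gamma$ [18, Theorem 3].

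To see (F), note by induction that $S_kS_{k-1}$ and $S_{k-1}S_k$ differ only by an exchange of their last two letters. Both occur in $S_{k+3}=S_kS_{k-1}S_kS_kS_{k-1}$ followed by $S_k$.

Place the exchanged letters of (F) at the sites $n,n+1$, and label solutions by $z=(u_{n+1},u_n)^T$. Put
$$P=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix},\qquad M=Q^{-1}P. \tag{3}$$
The solution $z$ for $XABY$ agrees with the solution $Pz$ for $XBAY$ at the sites $\le n$. It agrees with the solution $Qz$ for $XBAY$ at the sites $\ge n+1$. This holds with or without the cubic term, since that term cancels in the comparison. The matrix $M$ has an eigenvalue $\mu>1$, with $\mu+\mu^{-1}=2+\lambda^2$.

Next we introduce a phase plane. For fixed $E$, let $\mathcal P$ be the plane of real solutions $c$ of $Hc=Ec$ on $\mathbb Z$, without boundary conditions. Areas and determinants refer to the Wronskian
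$$[a,b]=a(n+1)b(n)-a(n)b(n+1).$$
Define $v_n\in\mathcal P$ by $v_n(n)=0$ and $v_n(n+1)=1$, so that $[v_n,c]=c(n)$.

If $(H+W)u=Eu$ for a real potential $W$, let $c_n\in\mathcal P$ agree with $u$ at the sites $n$ and $n+1$. Then
$$c_n=c_{n-1}+W_nu_nv_n,\qquad u_n=c_{n-1}(n)=c_n(n). \tag{4}$$
For (2) this reads $c_n=F_n(c_{n-1})$, where $F_n(c)=c+c(n)^3v_n$ preserves area.

Let $x_n$ be the clockwise polar angle of the point $(c_n(1),c_n(0))$, followed continuously along the segments from $c_{n-1}$ to $c_n$. Since (4) is a shear with $[c_n,c_{n-1}]=W_nu_n^2$, we have the following twist property.

* **(T)** The map $x_{n-1}\mapsto x_n$ is strictly increasing, commutes with the shift by $\pi$, and moves points by less than $\pi$. If $u_n=0$, then $c_n=c_{n-1}$. If $u_n\ne0$, then $x_n$ increases strictly with $W_n$ at fixed $x_{n-1}$, and $x_{n-1}$ decreases strictly with $W_n$ at fixed $x_n$.

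In particular $x_n$ is nondecreasing in $n$ when $W\ge0$. Below, $C$ denotes positive constants that depend only on $V_A$, $V_B$ and $E$, unless stated otherwise.

## 3. Linear analysis

For an interval $I$ with $|I|\ge2$, define
$$\Gamma_I(c)=\sum_{n\in I}c(n)^2,\qquad D(I)=\sqrt{\det\Gamma_I}.$$
This quantity is familiar from power-law subordinacy theory [19]. It grows faster than the length.

**Lemma 1.** *There are $C,\beta>0$, depending only on $\lambda$, such that $D(I)\ge C^{-1}|I|^{1+\beta}$ for all $E$ and $I$.*

*Proof.* Let $G_1,G_2$ be positive definite forms, and put $D_i=\sqrt{\det G_i}$. Define
$$d(G_1,G_2)=\max_{c\neq0}\left|\log\frac{G_2(c)/D_2}{G_1(c)/D_1}\right|.$$
This satisfies the triangle inequality. Simultaneous diagonalization gives
$$\det(G_1+G_2)=D_1^2+D_2^2+2D_1D_2\cosh d(G_1,G_2). \tag{5}$$
Hence $D$ is superadditive. Let $\rho(L)$ be the infimum of $D(I)/|I|$ over $|I|\ge L$. Since $D(I)=1$ for $|I|=2$, we have $\rho(2)\ge1/3$.

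Take words $XABY$ and $XBAY$ of length $2L$. Let $G_1,G_2$ be the forms $\Gamma$ of the two halves of the first word, in the coordinate $z$. By (3), the halves of the second word have the forms $G_1\circ P^{-1}$ and $G_2\circ Q^{-1}$. Their distance is $d(G_1,G_2\circ M)$.

Evaluation on an eigenvector of $M$ gives $d(G_2,G_2\circ M)\ge2\log\mu$. So for one of the two words, say $w$, the halves are at distance at least $\log\mu$. Since $\cosh\log\mu=1+\lambda^2/2$, equation (5) yields
$$D(w)\ge\rho(L)L\sqrt{4+\lambda^2}.$$

Let $L_1=(2R+2)L$ and $L_1\le|I|<2L_1$. By (R), $I$ contains a copy of $w$ with at least $L$ sites on either side. Superadditivity gives
$$D(I)\ge(1+b)\rho(L)|I|,\qquad b=\frac{\sqrt{4+\lambda^2}-2}{4R+4}.$$
Longer intervals split into intervals of this kind. Thus $\rho(L_1)\ge(1+b)\rho(L)$, and iteration proves the lemma. ∎

**Lemma 2.** *There is $C_0$, depending only on $\lambda$, with the following property. Let $E_*\in\Sigma$ and $\ell\ge2$. On any $N$ consecutive sites, with Dirichlet or periodic boundary conditions, $H$ has at least $\lfloor N/(3R\ell)\rfloor$ eigenvalues within $C_0\ell^{-1-\beta}$ of $E_*$.*

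*Proof.* Take $E=E_*$ and $0\ne c\in\mathcal P$. Divide $\mathbb Z$ into blocks of length $\ell$. Some block $I_0$ has neighbours $I_\pm$ with $\Gamma_{I_\pm}(c)\le2\Gamma_{I_0}(c)$. Otherwise we could pass repeatedly to a neighbour of more than twice the weight. This walk never turns back, so it gives exponential growth, contrary to (P).

For $I=I_\pm$, choose coordinates of determinant one in which $\Gamma_I=D(I)|\cdot|^2$. Since $c(n)=[v_n,c]$, we have $\sum_Iv_nv_n^T=D(I)\mathbb 1$. The numbers $f_n=v_n\cdot c/D(I)$ therefore satisfy
$$\sum_If_nv_n=c,\qquad \sum_If_n^2=\Gamma_I(c)/D(I)^2.$$

In the phase plane, the equation $(H-E_*)\chi=f$ reads $c_n=c_{n-1}-f_nv_n$. Use $-f$ on $I_-$ and $f$ on $I_+$. We obtain a vector $\chi$ that equals $c$ on $I_0$ and is supported strictly inside the three blocks. The vector $(H-E_*)\chi$ is supported in the three blocks, and Lemma 1 gives
$$\|(H-E_*)\chi\|\le C_0\ell^{-1-\beta}\|\chi\|.$$

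By (R), the chain contains $\lfloor N/(3R\ell)\rfloor$ disjoint copies of these $3\ell$ sites. The inequality holds on the span of the corresponding translates of $\chi$, and the spectral theorem proves the claim. ∎

## 4. Shooting analysis

We fix $E$ and construct solutions of (2) that start at a distant Dirichlet boundary and grow in a controlled way. The first lemma says that little area can remain trapped. All ellipses are closed and centred at the origin.

**Lemma 3.** *For every $\eta>0$ there is an integer $K$, depending only on $\eta$ and $\lambda$, with the following property. Let $\mathcal B_n\subset\mathcal P$ be ellipses of area at most $a$. Suppose that, in the coordinates $(c(n+1),c(n))$, the ellipse $\mathcal B_n$ is a function of the word $V_{n+1}\dots V_{n+\ell}$ alone. Then the points $c_n$ whose orbits under (2) satisfy $c_m\in\mathcal B_m$ for $n\le m\le n+K\ell$ form a set of area at most $\eta a$.*

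*Proof.* Place a legal word $w$ of length $L\ge\ell$ on the sites $1,\dots,L$. Let $Z(w)$ be the set of orbits with $c_m\in\mathcal B_m$ for $0\le m\le L-\ell$. Its area $|Z(w)|$ does not depend on the time at which the orbits are read. Also $|Z(w)|\le|Z(w')|$ when $w'$ is a subword of $w$.

Let $A(L)$ be the largest such area among words of length $L$. Then $A$ is nonincreasing and $A(\ell)\le a$. By (R), $|Z(w)|\ge A(4RL)$ whenever $\ell\le|w|\le4L$. Put $\epsilon_L=A(L)-A(4RL)$.

Take $X,Y$ of length $L$ from (F). Let $Z$ and $Z'$ be the sets for $XABY$ and $XBAY$, read in the coordinate $z$. Both $Z$ and $P^{-1}Z'$ lie in the set of orbits that obey the constraints of $X$, and that set has area at most $A(L)$. Hence $|PZ\setminus Z'|\le\epsilon_L$. The same argument with $Y$ gives $|Q^{-1}Z'\setminus Z|\le\epsilon_L$. Consequently
$$|M^JZ\setminus Z|\le2J\epsilon_L\qquad(J\ge1).$$

The set $Z$ lies in an ellipse $\mathcal B$ of area at most $a$. In coordinates where $\mathcal B$ is the unit disc, $M^J\mathcal B$ lies in a strip of width $2\mu^{-J}$. So $|\mathcal B\cap M^J\mathcal B|\le2\mu^{-J}a$, and
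$$A(4RL)\le|Z|=|M^JZ|\le2\mu^{-J}a+2J\epsilon_L.$$

Choose $J$ with $2\mu^{-J}\le\eta/2$, and an integer $J'\ge4J/\eta$. The numbers $\epsilon_L$ with $L=(4R)^i\ell$ and $0\le i<J'$ sum to at most $a$. One of them is at most $a/J'$. Thus $K=(4R)^{J'}$ works. ∎

Let $u^s$ solve (2) with $u_{n_0}=0$ and $u_{n_0+1}=s$. Write $c_n(s)$ and $x_n(s)$ for its orbit and angles. The angles extend continuously to $s=0$, with $x_n(0)=x_{n_0}$.

The *star hull* of a set is the union of the segments joining its points to the origin. Given $s_*>0$, let $\mathcal S_n$ be the star hull of the curve $\{c_n(s):0\le s\le s_*\}$. The next lemma allows us to apply Lemma 3 to this curve.

**Lemma 4.** *$F_n(\mathcal S_{n-1})\subset\mathcal S_n$ for all $n>n_0$.*

*Proof.* Consider any sequence
$$\zeta_{n_0}=c_{n_0}(s),\qquad \zeta_n=\sigma_nF_n(\zeta_{n-1}),$$
with $0<s\le s_*$ and $0<\sigma_n\le1$. Let $\xi_n$ be its angles. We claim that for $n>n_0$ there is a least $s_n\in(0,s]$ with $x_n(s_n)\ge\xi_n$, and that $\zeta_n$ lies on the segment $[0,c_n(s_n)]$. This proves the lemma, since every nonzero point of $\mathcal S_{n-1}$ occurs as some $\zeta_{n-1}$.

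For $n=n_0+1$, the angle $x_n(s)$ is strictly increasing in $s$, so $s_n=s$.

Assume the claim for $n-1$. The potential $W_n=c(n)^2$ grows as $c$ moves outward on a ray. So (T) gives $x_n(s_{n-1})\ge\xi_n>x_n(0)$. Hence $s_n\le s_{n-1}$ exists and $x_n(s_n)=\xi_n$. Moreover $x_{n-1}(s_n)\le\xi_{n-1}$, with equality only if $s_n=s_{n-1}$.

Suppose $\zeta_n(n)\ne0$. The points $c_n(s_n)$ and $F_n(\zeta_{n-1})$ have the same angle, and the first comes from an angle no larger than the second does. By (T), the first has at least as large a value of $W_n$. It therefore lies at least as far out.

Suppose $\zeta_n(n)=0$. Then $F_n$ is the identity on this ray, so $s_n=s_{n-1}$. The claim follows from the induction hypothesis. ∎

We now choose ellipses on which the nonlinearity just begins to matter. For $|I|\ge2$, let $\kappa(I)$ be the largest determinant of a positive form $G$ such that $G(c)^2\le\sum_Ic(n)^4$ for all $c$. By John's theorem [20], the maximizer $G_I$ is unique. The norm $|c|_I^2=G_I(c)/\sqrt{\kappa(I)}$ has a unit disc of area $\pi$, and satisfies
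$$\kappa(I)|c|_I^4\le\sum_{n\in I}c(n)^4\le4\kappa(I)|c|_I^4. \tag{6}$$

The function $\kappa$ depends only on the word on $I$, and has the following properties.

* It is increasing in $I$, and is at most $1$ when $|I|=2$.
* Adding a site multiplies it by at most $C$, because $|c(n+1)|\le C(|c(n)|+|c(n-1)|)$.
* $\kappa(I)\ge C^{-1}|I|^{1+2\beta}$, by the choice $G=\Gamma_I/\sqrt{|I|}$ and Lemma 1.
* $\kappa(I\cup I')\ge2\min(\kappa(I),\kappa(I'))$ for adjacent intervals, by the choice $G=(G_I+G_{I'})/\sqrt2$ and (5).

For $j\ge1$, the *$j$-window at $n$* is the shortest interval $I=(n,n']$ with $\kappa(I)\ge2^j$. It has $\kappa(I)\le C2^j$. Let $\ell_j$ be the largest length of a $j$-window. Then
$$\ell_j\le C2^{j/(1+2\beta)},\qquad \ell_j\le\ell_{j+1}\le2\ell_j. \tag{7}$$
By (R), every $j$-window has length at least $\ell_j/R$. With $I$ the $j$-window at $n$, define
$$\mathcal B^j_n=\{c:\kappa(I)|c|_I^2\le2^{-10}\}.$$
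This ellipse has area at most $2^{-j}$ and is determined by $V_{n+1}\dots V_{n+\ell_j}$.

**Lemma 5.** *Let $I=(n,n']$ be a $j$-window, and let $u\neq0$ solve (2) with $c_n\in\mathcal B_n^j$. Then*
$$\sum_Iu_m^4\le C2^{-j},\qquad x_{n'}-x_n<\pi.$$
*If $c_n\in\partial\mathcal B_n^j$, then $\sum_Iu_m^4\ge C^{-1}2^{-j}$. In this case the star hull of $F_{n'}\circ\dots\circ F_{n+1}([0,c_n])$ has area at least $a_02^{-j}$, where $a_0>0$ is independent of $n$ and $j$.*

*Proof.* Write $|\cdot|=|\cdot|_I$ and $\kappa=\kappa(I)$. Applying (6) to an orthonormal basis gives $\sum_I|v_m|^4\le16\kappa$. By (4), $|c_m-c_{m-1}|\le|v_m|^4|c_{m-1}|^3$. Induction on $m\in I$ gives
$$|c_m-c_n|\le128\kappa|c_n|^3\le|c_n|/8.$$
The orbit thus stays in an open half-plane, which proves the bound on the angle.

Also $|u_m-c_n(m)|\le|v_m||c_n|/8$. So $u$ and $c_n$ differ in $\ell^4(I)$ by at most $\kappa^{1/4}|c_n|/4$. By (6), $\sum_Iu_m^4$ is comparable to $\kappa|c_n|^4$. This proves both bounds on the sum.

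Since $[c_m,c_{m-1}]=u_m^4$, the total turning angle $\Theta(c_n)$, measured in the metric $|\cdot|$, is comparable to $\kappa|c_n|^2$. Let $c_n\in\partial\mathcal B_n^j$. There is an absolute constant $\sigma_0>0$ with $\Theta(\sigma_0c_n)\le\Theta(c_n)/2$. The images of $\sigma c_n$ for $\sigma_0\le\sigma\le1$ then sweep out an angle at least $C^{-1}$, at distance at least $7\sigma_0|c_n|/8$ from the origin. Their star hull contains a sector of area at least $C^{-1}|c_n|^2\ge a_02^{-j}$. ∎

Let $K$ be given by Lemma 3 with $\eta=a_0/4$. Given a site $e$ and an index $i\ge1$, put
$$\tau_i=e,\qquad \tau_{j+1}=\tau_j-(K+1)\ell_{j+1}\quad(j\ge i).$$
We call $[\tau_{j+1},\tau_j]$ *stage $j$*.

**Lemma 6.** *For every $n_0\le e$ there is $s_*>0$ such that:*

1. *$c_n(s)\in\mathcal B_n^j$ whenever $0\le s\le s_*$, $j\ge i$, and $n\ge n_0$ lies in stage $j$;*
2. *$c_n(s_*)\in\partial\mathcal B_n^i$ for some $n\ge n_0$ in stage $i$.*

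*Proof.* Let $J$ be the largest index with $\tau_J\ge n_0$. For $i\le j\le J$, let $s^{(j)}$ be the least $s>0$ such that $c_n(s)\in\partial\mathcal B^j_n$ for some $n\ge n_0$ in stage $j$. Set $s^{(j)}=\infty$ if there is none. Since $c_{n_0}(s)=sv_{n_0}$, the number $s^{(J)}$ is finite. It suffices to show $s^{(j)}\le s^{(j+1)}$, by downward induction, and to take $s_*=s^{(i)}$.

Suppose $s^{(j)}>s^{(j+1)}$, and form the hulls with the parameter range $[0,s^{(j+1)}]$. Then $\mathcal S_n\subset\mathcal B^j_n$ throughout stage $j$.

At some time $m\le\tau_{j+1}$, the hull contains a segment ending on $\partial\mathcal B_m^{j+1}$. By Lemmas 4 and 5 and area preservation, the hull at time $\tau_{j+1}+\ell_{j+1}$ has area at least $a_02^{-j-1}$. By Lemma 4, all its points stay in the ellipses $\mathcal B_n^j$ for the next $K\ell_{j+1}$ steps. Lemma 3 then bounds its area by $a_02^{-j-2}$, a contradiction. ∎

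Let $\bar u=u^s$ with $0<s\le s_*$, and let $\bar x_n$ be its angles. The sites to the right of $n_0$ in $(\tau_{j+1},\tau_j]$ are covered by at most $2R(K+1)+1$ of the $j$-windows that start in stage $j$. Lemma 5 gives
$$\sum_{n_0<n\le\tau_j}\bar u_n^4\le C2^{-j},\qquad \bar x_e-\bar x_{\max(\tau_j,n_0)}\le Cj\qquad(j\ge i). \tag{8}$$
A *left barrier* is such a solution together with an end site $p>\max(n_0,\tau_{i+1})$. We need two kinds.

**Small barrier.** Take $s=s_*$. The window at the time given by Lemma 6(2) contains a site $p\le e+\ell_i$ with
$$\bar u_p^4\ge C^{-1}2^{-i}/\ell_i,\qquad \bar x_p\le\bar x_e+\pi. \tag{9}$$

**Large barrier.** Take $i=1$. For every $\Lambda\ge2$ we can choose $s$ so that
$$p=e+\lceil C\log\Lambda\rceil,\qquad |\bar u_p|\ge\Lambda,\qquad \bar x_p\le\bar x_e+\pi(p-e). \tag{10}$$
To see this, put $r_0^2=|E|+\max|V|+3$. The hull $\mathcal S_{e+\ell_1}$ has area at least $a_0/2$. Apply Lemmas 3 and 4 with the discs $c(n)^2+c(n+1)^2\le2r_0^2$. They show that $|u^s_m|\ge r_0$ for some $s\le s_*$ and some $n_0<m\le e+C$.

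At the first such $m$, the equation gives $|u_{m+1}|\ge3|u_m|-|u_{m-1}|\ge2|u_m|$. The doubling continues at all later sites. The bound on the angle follows from (T).

*Right barriers* are defined by reflection.

## 5. Variational analysis

We now prove the three theorems. Theorem 1 uses only Lemma 2. Theorems 2 and 3 follow by minimizing between a left and a right barrier.

**Theorem 1.** *Fix $g>0$. There is $C$, depending only on $g$ and $\lambda$, such that the following holds for all large $N$. For every Fibonacci chain of length $N$, with Dirichlet or periodic boundary conditions, and every $E_*\in\Sigma$, equation (1) has a real solution with*
$$|E-E_*|\le CN^{-1/2},\qquad \sum_n\psi_n^4\le CN^{-1/2}.$$
*Consequently, the set of limiting energies of delocalized solutions is exactly $\Sigma$.*

*Proof.* Let $\mathcal E_1\le\dots\le\mathcal E_N$ be the eigenvalues of $H$ on the chain. Apply Lemma 2 with $\ell=\lceil\sqrt N\rceil$. We get $m$ and $k\ge C^{-1}\sqrt N$ such that $\mathcal E_m,\dots,\mathcal E_{m+k}$ lie within $C_0N^{-1/2}$ of $E_*$.

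On $\mathbb{RP}^{N-1}$, viewed as the unit sphere modulo sign, consider
$$\Phi(\psi)=\langle\psi,H\psi\rangle+\frac g2\sum_n\psi_n^4.$$
Its critical points solve (1) with $E=\Phi+\frac g2\sum\psi_n^4$. The Hessian is $2(H+3g\psi^2-E)$ restricted to $\psi^\perp$.

We have $\Phi>\mathcal E_m$ on the projective space of the eigenvectors with indices $m,\dots,N$. The complement of that space retracts onto $\mathbb{RP}^{m-2}$, and is empty if $m=1$.

Let $\tilde\Phi$ be a Morse function that is $C^2$-close to $\Phi$ and has $\mathcal E_m$ as a regular value. The set $\Omega=\{\tilde\Phi\le\mathcal E_m\}$ lies in this complement. So $H_{m-1}(\Omega;\mathbb Z_2)$ maps to zero in $H_{m-1}(\mathbb{RP}^{N-1};\mathbb Z_2)=\mathbb Z_2$. Therefore $H_{m-1}(\mathbb{RP}^{N-1},\Omega;\mathbb Z_2)\ne0$. By Morse theory [21], $\tilde\Phi$ has a critical point of index $m-1$ above the level $\mathcal E_m$.

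Letting $\tilde\Phi\to\Phi$, we obtain a critical point $\psi$ with $\Phi(\psi)\ge\mathcal E_m$ whose Hessian has at most $m-1$ negative eigenvalues. Thus $E$ does not exceed the $(m+1)$-th eigenvalue of $H+3g\psi^2$.

Outside the $k-1$ sites where $\psi^2$ is largest, we have $3g\psi_n^2\le3g/k$. So $3g\psi^2$ is the sum of a matrix of rank at most $k-1$ and a matrix of norm at most $3g/k$. The min-max principle gives
$$\mathcal E_m+\frac g2\sum_n\psi_n^4\le E\le\mathcal E_{m+k}+\frac{3g}k.$$
This proves both estimates.

The reverse inclusion is essentially Theorem 2 of [1]. Let $U=\max|\psi_n|^2$, and extend $\psi$ by zero to $\mathbb Z$. Then $\operatorname{dist}(E,\Sigma)\le\|(H-E)\psi\|\le gU+C\sqrt U$. ∎

We turn to solitons. Fix $E$ and consider the sites $1,\dots,N$. Let $\bar u$ be a left barrier with $n_0=0$ and end site $p$. Let $\hat u$ be a right barrier with $\hat u_{N+1}=0$ and end site $q>p+1$. Since $\hat u$ may be replaced by $-\hat u$, its angles $\hat x_n$ may be shifted by any multiple of $\pi$. We choose them so that
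$$\pi\le\hat x_{q-1}-\bar x_p<2\pi.$$

For $W\in\mathbb R^N$, let $\varphi$ solve $(H+W)\varphi=E\varphi$ with $\varphi_0=0$ and $\varphi_1=1$. Let $x_n(W)$ be its angles, with $x_0=\bar x_0$. Call $W$ *admissible* if
$$x_n(W)\le\bar x_n\ \ (1\le n\le p),\qquad x_n(W)\ge\hat x_n\ \ (q-1\le n<N),\qquad x_N(W)=\hat x_N.$$
The last condition implies $\varphi_{N+1}=0$.

**Lemma 7.** *Suppose that some admissible $W^0$ satisfies $\|W^0\|^2<\min(\bar u_p^4,\hat u_q^4)$. Then (2) has a real solution with $u_0=u_{N+1}=0$ such that*
$$\sum_nu_n^4\le\|W^0\|^2,\qquad x_{q-1}-x_p\ge\pi,\qquad \sum_{m=1}^nu_m^4\le\sum_{m=1}^n\bar u_m^4\quad(n\le p).$$
*The mirror image of the last inequality also holds.*

*Proof.* The admissible set is closed, so $\|W\|^2$ has a minimizer $W$ on it. The steps (4) are linear and preserve the Wronskian. Hence
$$\frac{\partial x_n}{\partial W_m}=\frac{\varphi_m^2}{c_n(0)^2+c_n(1)^2}\qquad(m\le n). \tag{11}$$

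We first show that the minimizer does not touch the left barrier. Suppose $x_n=\bar x_n$ for some $1\le n\le p$, and take the largest such $n$.

If $\bar u_n\ne0$, put $n'=n$. Otherwise put $n'=n-1$; in that case $n'\ge1$, $\bar u_{n'}\ne0$ and $x_{n'}=\bar x_{n'}$ by (T). In both cases $\varphi$ is proportional to $\bar u$ at the sites $n',n,n+1$. Since $x_{n'-1}\le\bar x_{n'-1}$, property (T) gives $W_{n'}\ge\bar u_{n'}^2$.

If $n=p$, then $n'=p$, and this contradicts $\|W\|^2<\bar u_p^4$. So $n<p$ and $x_{n+1}<\bar x_{n+1}$. By (T), $\bar u_{n+1}\ne0$ and $W_{n+1}<\bar u_{n+1}^2$.

Now lower $W_{n'}$ by $h/\bar u_{n'}^2$, with $h>0$ small. By (11), we can restore $x_{n+1}$ by raising $W_{n+1}$ by $h/\bar u_{n+1}^2+O(h^2)$. No angle increases and the angles from $n+1$ on are unchanged, so the new potential is admissible. The change in $\|W\|^2$ is
$$-2h\left(\frac{W_{n'}}{\bar u_{n'}^2}-\frac{W_{n+1}}{\bar u_{n+1}^2}\right)+O(h^2)<0.$$
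This contradicts minimality. The right barrier is treated by reflection.

Only the constraint on $x_N$ is therefore active. Its gradient is nonzero by (11), so $W_n=\sigma\varphi_n^2$ for a Lagrange multiplier $\sigma$. Since $x_{q-1}-x_p\ge\pi$, we have $\sigma>0$. Then $u=\sqrt\sigma\,\varphi$ solves (2), and $W=u^2$.

Finally let $n\le p$. We have $x_0\le x_n\le\bar x_n$. So there is $\theta\in[0,1]$ such that replacing $W$ by $\theta\bar u^2$ on the sites $1,\dots,n$ leaves $x_n$ unchanged. The new potential is admissible by (T), and minimality gives the last inequality. ∎

It remains to supply $W^0$. Place the stages of the two barriers symmetrically about a site $m_0$, with $[m_0-L,m_0+L]\subset(p,q)$. For $j>i$, let $\Delta_j$ be the sum of $\bar x_p-\bar x_{\max(\tau_j,0)}$ and the corresponding quantity for the right barrier.

**Lemma 8.** *Let $\delta>0$ with $E-\delta\in\Sigma$. Suppose that the integers $k$ and $\ell\ge2$ satisfy*
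$$k\pi\ge\Delta_j+2\pi,\qquad C_0\ell^{-1-\beta}\le\delta,\qquad 2L+1\ge3R\ell(k+2).$$
*Then there is an admissible $W^0$ with $\|W^0\|^2\le C2^{-j}+4\delta^2(2L+1)$.*

*Proof.* Let $W^0=\bar u^2$ on the sites $\le\tau_j$, and $W^0=\hat u^2$ on their mirror images. Let $W^0$ equal a constant $\theta$ on the central interval $[m_0-L,m_0+L]$, and vanish elsewhere. This potential is admissible provided the angle gained across the central interval has one prescribed value, which lies in $[\pi,k\pi]$.

The gain is zero for $\theta=0$. Consider the orbit that enters the central interval with a Dirichlet condition. Its final angle increases strictly with $\theta$. It takes a fixed value modulo $\pi$ whenever $E-\theta$ is a Dirichlet eigenvalue of the interval. These eigenvalues are simple, so by Lemma 2 this happens for at least $k+2$ values of $\theta\in[0,2\delta]$.

At $\theta=2\delta$, this orbit therefore gains at least $(k+1)\pi$. By (T), every other orbit gains at least $k\pi$. By continuity, the prescribed gain occurs for some $\theta\in[0,2\delta]$. The bound on the norm follows from (8). ∎

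The solution of Lemma 7 has two more properties. First, (7), (8) and the Schwarz inequality give
$$\sum_{\tau_{j+1}<n\le\tau_j}u_n^2\le C(\ell_j2^{-j})^{1/2}\le C2^{-j\beta/(1+2\beta)}\qquad(j>i), \tag{12}$$
and likewise on the right.

Second, $\max_{p<n<q}|u_n|$ has a positive lower bound that depends only on $q-p$, $E$, $V_A$ and $V_B$. Indeed, in the coordinates $(c(p+1),c(p))$, the vectors $v_n$ with $p<n<q$ are bounded in terms of these data. By (4), a sufficiently small $u$ would turn the orbit by less than $\pi$.

**Theorem 2.** *Equation (2) has a nonzero solution in $\ell^2(\mathbb Z)$ if and only if $E>\min\Sigma$. More precisely, for $E>\min\Sigma$ there are $L_0,\delta_0,C>0$, depending only on $E,V_A,V_B$, with the following property. Consider any Fibonacci potential on $\mathbb Z$, or on a finite chain with Dirichlet boundary conditions. For every site $m_0$ farther than $L_0$ from the ends, there is a real solution with*
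$$\max_{|n-m_0|\le L_0}|u_n|\ge\delta_0,\qquad \sum_{|n-m_0|\ge r}u_n^2\le C(1+r)^{-\beta}\quad(r\ge0). \tag{13}$$

*Proof.* If $E\le\min\Sigma$, the identity $\langle u,(H-E)u\rangle+\sum|u_n|^4=0$ forces $u=0$.

Let $E>\min\Sigma$, and first take a finite chain. Use large barriers with $p=m_0-L-1$ and $q=m_0+L+1$. In Lemma 8 take $j=2$ and $\delta=E-\min\Sigma$. By (8) and (10), $\Delta_2\le C\log\Lambda$, independently of $L$. So we can choose $\ell\le C$ and $k,L\le C\log\Lambda$. This gives
$$\|W^0\|^2\le C\log\Lambda.$$
Fix $\Lambda$ so large that this is less than $\Lambda^4$. Lemma 7 then provides a solution, which satisfies the first bound in (13) by the second property above.

By (7), stage $j$ lies within distance $C2^{j/(1+2\beta)}$ of $m_0$. Summing (12) therefore gives the tail bound for large $r$. The remaining sites are bounded in number, and $\sum u_n^4\le C$. This proves (13).

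All constants are independent of the chain. Let both ends tend to infinity and take a pointwise convergent subsequence. The limit solves (2) on $\mathbb Z$ and satisfies (13). ∎

Since $m_0$ is arbitrary, there are infinitely many solitons at each energy $E>\min\Sigma$. On finite chains, $\psi=u/\|u\|$ solves (1) at exactly the energy $E$, with $g$ bounded above and below. These solutions are localized in the sense of [1].

For $E>\min\Sigma$, define
$$g_c(E)=\inf\{\|u\|^2: 0\ne u\in\ell^2(\mathbb Z)\text{ solves (2)}\},\qquad E_-=\sup\{E'\in\Sigma:E'<E\}.$$

**Theorem 3.** *We have $g_c(E)=0$ if and only if $E_-=E$. If $E_-<E$, then $g_c(E)\ge E-E_-$.*

*Proof.* Suppose $E_-=E$. Fix $i$, and let $\delta>0$ tend to zero along values with $E-\delta\in\Sigma$. Use small barriers with $e=m_0-L-1-\ell_i$, and put $j=\lceil2\log_2(1/\delta)\rceil$.

By (8) and (9), $\Delta_j\le Cj$. Lemma 8 applies with
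$$k\le Cj,\qquad \ell\le C\delta^{-1/(1+\beta)},\qquad L\le C\delta^{-1/(1+\beta)}\log(1/\delta).$$
It gives $\|W^0\|^2\le C\delta^2L$, which tends to zero. For small $\delta$ this is below the bound (9), so Lemma 7 applies.

By (12), the sites $\le\tau_{i+1}$ and their mirror images contribute at most $C2^{-i\beta/(1+2\beta)}$ to $\|u\|^2$. There are at most $2L+C_i$ other sites, where $C_i$ depends on $i$ but not on $\delta$. The Schwarz inequality gives
$$\|u\|^2\le C2^{-i\beta/(1+2\beta)}+C_i'\,\delta^{\beta/(1+\beta)}\log(1/\delta).$$
This can be made arbitrarily small by choosing first $i$ and then $\delta$. For fixed $i$ and $\delta$, the length $q-p$ is bounded. So the solutions have a nonzero limit on $\mathbb Z$, as in Theorem 2.

The lower bound is the infinite-chain form of Theorem 1 of [1]. Let $u$ be a solution with $\|u\|^2<E-E_-$, and put $W=|u|^2$. Split $u=u_-+u_+$ into the spectral subspaces of $H$ for $(-\infty,E_-]$ and $[E,\infty)$. Pair the equation with $u_+-u_-$ and take the real part. This gives
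$$0\ge\langle u_+,Wu_+\rangle+(E-E_--\|u\|^2)\|u_-\|^2.$$
Hence $u_-=0$, and then $\sum|u_n|^4=0$. ∎

## 6. Phase diagram in the $E$–$g$ plane

The theorems give the following picture of the half-plane $g>0$ in the limit of infinite length.

The critical states occupy exactly the vertical lines $\Sigma\times(0,\infty)$. Thus the lines drawn in the schematic diagram of [1] are all present, and they extend to every $g$.

The set of solitons projects onto the whole half-line $(\min\Sigma,\infty)$ of energies. It lies in the region $g\ge E-E_-$, and it meets every vertical line of critical states except the one at $\min\Sigma$.

On the line at $E\in\Sigma$, solitons occur at arbitrarily small $g$ unless $E$ is $\min\Sigma$ or the upper end of a gap. These exceptions form a countable set. At the upper end of a gap solitons still exist, but they require a coupling at least as large as the width of the gap.

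Consequently, an energy on the Cantor set does not identify a state as critical, however small an upper bound we impose on the coupling. We have not determined the full set of couplings that carry a soliton at a given energy. For attractive interactions, the picture is reflected in energy.

## 7. Summary and conclusion

We proved that the limiting energies of delocalized stationary states on the Fibonacci lattice fill the linear Cantor spectrum at every coupling. We also constructed solitons at every energy above the bottom of the spectrum, and found exactly where their threshold coupling vanishes.

The potential entered only through reversal symmetry and the properties (R), (F) and (P). These also hold for Sturmian potentials whose rotation number has bounded partial quotients, so the theorems extend to that class. The multifractal spectra of the states in Theorem 1, and the stability of the embedded solitons, remain open.

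## Appendix A. Tails of embedded solitons

Theorem 2 bounds the tails from above by a power. On the Cantor set there is also a bound in the opposite direction, which excludes exponential localization.

**Theorem 4.** *Let $E\in\Sigma$, and let $u\ne0$ be a real solution of (2) on $\mathbb Z$. With $\gamma$ from (P), we have $\sum_{n\ge1}n^{2\gamma}u_n^2=\infty$. The same holds on the negative half-line.*

*Proof.* Put $|c|^2=c(0)^2+c(1)^2$. By (P), $|v_n|\le Cn^\gamma$ for $n\ge1$. By (4),
$$|c_{n-1}|\le(1+Cn^{2\gamma}u_n^2)|c_n|.$$
If the sum were finite, $|c_n|$ would be bounded away from zero. Then (P) would give a positive lower bound on $n^{2\gamma}(u_n^2+u_{n+1}^2)$, which contradicts the convergence of the sum. The other half-line follows by reflection. ∎
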